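\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ew}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PS}{\textsf{PSPACE}}

\title{Ranking a scattered context-free language in polynomial time, and why testing well-orderedness is \PS-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the basic questions about the lexicographic ordering of a context-free language.
First, one can decide in polynomial time whether the ordering is scattered and, if so, compute its Hausdorff rank.
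Second, deciding whether it is a well-ordering is \PS-complete, even if the order type is promised to be $\omega$ or $\omega+\omega^\ast$.
\'Esik gave exponential-time algorithms for both decision problems and expected polynomial-time ones to exist.
This expectation is thus right for scatteredness, and wrong for well-orderedness unless $\mathsf{P}=\PS$.
\end{abstract}

\section{Introduction}

Fix an ordered alphabet $\Sigma$. We write $x<_s y$ if the words $x,y$ differ at some position and $x$ has the smaller letter at the first such position. In the \emph{lexicographic ordering}, $x$ precedes $y$ if $x<_s y$ or $x$ is a proper prefix of $y$. A language is \emph{well-ordered} if it contains no infinite descending chain, and \emph{scattered} if it contains no copy of the rationals. The \emph{Hausdorff rank} of a scattered language is an ordinal that measures how deeply infinite chains are nested in it. We ask how hard it is to read off this information from a context-free grammar (CFG).

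\'Esik \cite{EsikIPL} showed that density of a context-free language is undecidable. In the conclusion of that paper he conjectured that scatteredness and well-orderedness can be decided in polynomial time for all CFGs. In \cite{EsikDLT} he obtained exponential-time algorithms, and polynomial-time ones under a prefix-freeness restriction; a polynomial bound claimed in an earlier version was withdrawn. The rank of a scattered context-free language is below $\omega^\omega$ \cite{EsikIvan}. Gelle and Iv\'an computed the order type of well-ordered languages given by prefix grammars \cite{GITCS}. For unrestricted grammars, they showed that one can decide whether the rank is at most one \cite{GIone}. We know of no published algorithm that computes the rank in general.

We prove that scatteredness and the rank can be determined in polynomial time (Theorem~\ref{t:rank}), whereas well-orderedness is \PS-complete (Theorem~\ref{t:wo}). The scatteredness test is the easy part. It combines \'Esik's criterion with Plandowski's algorithm \cite{Plandowski}, much as is done in \cite{GKRS} for the growth of context-free languages.

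The difficulty with the rank is that it is not compositional. The languages $0^\ast$ and $1^\ast$ both have rank $1$, but $0^\ast1^\ast$ has rank $2$ and $0^\ast0^\ast$ has rank $1$. Under recursion such differences become infinite. Consider
\[
S\to 0\,S\,X\mid 1\qquad\text{together with either}\qquad X\to 1X\mid 1\qquad\text{or}\qquad X\to 0X\mid 1 .
\]
In both cases $L(X)$ has rank $1$. Yet $L(S)$ has rank $2$ in the first case and rank $\omega$ in the second.

We handle this in two steps. Section~\ref{s:sum} shows that appending an infinite word to a language affects its rank data for at most two exceptional words. Every language therefore has a summary with a constant number of entries. Section~\ref{s:rank} shows that a recursive part of a grammar with $N$ nonterminals need only be unfolded $4N$ times: by then the data has either stabilized or is certain to grow to an explicit limit ordinal. The technique of propagating a constant number of compressed words through a boundedly unfolded grammar was used by Luttenberger, Palenta and Seidl \cite{LPS} for longest common prefixes. Our summaries and the argument for the bound are different.

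Well-orderedness, treated in Section~\ref{s:wo}, admits no such summaries unless $\mathsf{P}=\PS$. To see why, let $m\ge2$, $p=0^m1$, $R\subseteq\{0,\dots,m\}$, $t\le m$, and put
\[
u=p^{t+1}10,\qquad K=\{p^r0^{m-r}\mid r\in R\}\,0^t111 .
\]
The word of $K$ with parameter $r$ is $<_s u$ if $r<t$, because it contains a run of zeros that is too long. It is also $<_s u$ if $r>t$, because it begins with $p^{t+1}0$. For $r=t$ it equals $p^{t+1}11>_s u$. So $u^\ast K$ is well-ordered iff $t\notin R$. If $R$ is a set of subset sums, then $K$ has a small grammar. We will nest this gadget in order to simulate alternation.

\section{Preliminaries}

We assume $\Sigma=\{0,1\}$ with $0<1$, since a monotone block code preserves order types. Let $\Gamma=\Sigma\cup\{\#\}$ with a fresh letter $\#$. A \emph{language} is a subset of $\Sigma^\ast$. The relation $<_s$ is transitive and is also used for infinite words. The reverse of $\omega$ is denoted by $\omega^\ast$.

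As in \cite{EsikIvan,GIone}, $H_0$ is the class of finite orderings. For $\alpha>0$, the class $H_\alpha$ consists of the finite sums of orderings $\sum_{i\in\mathbb Z}Q_i$ in which each $Q_i$ belongs to some $H_\beta$ with $\beta<\alpha$. By Hausdorff's theorem, a countable ordering is scattered iff it lies in some $H_\alpha$. The least such $\alpha$ is its rank.

We work with a topological description of the rank. The set $\Gamma^\ast\cup\Gamma^\omega$ is compact under the prefix metric, and finite words are isolated in it. For a subset $A$, we write $\ov A$ for its closure and $\ov A^{(\alpha)}$ for the $\alpha$-th Cantor--Bendixson derivative of $\ov A$. For a language $L$ we put $\Lim(L)=\ov L^{(1)}=\ov L\cap\Gamma^\omega$.

Call $A$ \emph{thin} if $\ov A$ is non-empty and countable. Then every $\chi\in\ov A$ has a rank $\rk_A(\chi)$, the largest $\alpha$ with $\chi\in\ov A^{(\alpha)}$. There is a largest rank $\rho(A)$, and it is attained on a finite set $\tp(A)$. We use the following standard facts.
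\begin{itemize}
\item $\rk_A(\chi)$ depends only on the part of $A$ in a neighbourhood of $\chi$.
\item $\rk_{A\cup B}=\max(\rk_A,\rk_B)$, ignoring undefined values, and $\rk_{wA}(w\chi)=\rk_A(\chi)$.
\item $\rk_A(\chi)>\beta$ iff $\chi$ is a limit of other points of rank at least $\beta$.
\item Every ordinal below $\rho(A)$ is the rank of some point.
\end{itemize}
The next lemma is known in several variants. We prove the version we need in the appendix.

\begin{lemma}\label{l:cb}
A non-empty language $L$ is scattered iff it is thin, and then its Hausdorff rank is $\rho(L)$.
\end{lemma}

Removing $\ew$ from a language changes none of the properties we study, and the empty language is a trivial case. So let $G$ be a CFG with axiom $S$ and $N$ nonterminals. We assume that $G$ is in Chomsky normal form and has neither useless nor left-recursive nonterminals. This can be achieved in polynomial time by binarizing a Greibach normal form \cite{BK}.

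A \emph{component} is a maximal set of nonterminals that are reachable from each other. A \emph{loop} at $X$ is a pair $(u,v)$ of terminal words with $X\Rightarrow^+uXv$; note that $u\ne\ew$. If $X$ has a loop, then $X$ and its component are \emph{recursive}. A recursive component $\CC$ is \emph{branching} if there is a rule $X\to YZ$ with $X,Y,Z\in\CC$, and \emph{linear} otherwise.

Long words are stored as \emph{straight-line programs} (SLPs), i.e.\ grammars that generate a single word. We rely on the following results.
\begin{itemize}
\item Equality of SLP-compressed words can be tested in polynomial time, and so can equality of two morphisms on all words of a given CFG \cite{Plandowski}.
\item A letter at a given position can be found in polynomial time. Any sequence of concatenations and extractions of factors can be turned into an SLP in polynomial time; see \cite{Lohrey}.
\end{itemize}
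An infinite word $st^\omega$ is stored as a pair of SLPs. By the theorem of Fine and Wilf, $st^\omega=s't'^\omega$ iff these words agree on their first $\max(|s|,|s'|)+|t|+|t'|$ letters. Hence we can compare such words, and prepend or remove a given prefix, in polynomial time.

\section{Small Summaries of Languages}\label{s:sum}

This section isolates the information about a language that determines ranks after unions and products. We first show that only the top points of a right factor matter. The formula for the closure is essentially that of \cite{GIone}.

\begin{lemma}\label{l:prod}
Let $L$ be a thin language, let $A\subseteq\Gamma^\omega$ be thin, and put $T=\tp(A)$. Then $\ov{LA}=\Lim(L)\cup L\ov A$, so $LA$ is thin. Moreover,
\[
\rho(LA)=\rho(A)+\rho(LT)\qquad\text{and}\qquad\tp(LA)=\tp(LT).
\]
\end{lemma}
\begin{proof}
Clearly $\Lim(L)\cup L\ov A\subseteq\ov{LA}$. Let $\chi\in\Gamma^\omega\setminus\Lim(L)$. Some prefix $x$ of $\chi$ is not a prefix of any word of $L$. So near $\chi$ the set $LA$ coincides with the finite union of the sets $wA$, where $w\in L$ is a prefix of $x$. This proves the formula for the closure. It also shows that $\chi$ has rank at least $\alpha:=\rho(A)$ only if $\chi\in LT$. Thus $\ov{LA}^{(\alpha)}\subseteq\Lim(L)\cup LT=\ov{LT}$.

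Conversely, $\ov{LA}^{(\alpha)}$ is closed and contains $LT$. Hence $\ov{LA}^{(\alpha)}=\ov{LT}$, and the claims follow.
\end{proof}

\begin{lemma}\label{l:drop}
Let $L$ be a thin language and $T\subseteq\Gamma^\omega$ finite and non-empty. The points of $\ov{LT}$ outside $\Lim(L)$ are isolated. For $\chi\in\Lim(L)$ we have
\[
\rk_{LT}(\chi)\le\rk_L(\chi)\le1+\rk_{LT}(\chi),
\]
and the first inequality is an equality if $|T|\ge2$.
\end{lemma}
\begin{proof}
Put $C=\ov{LT}$ and $D=\Lim(L)$. The previous proof shows that $LT$ is finite near every point outside $D$, so $C^{(1)}\subseteq D\subseteq C$. Taking derivatives gives
\[
C^{(1+\beta)}\subseteq D^{(\beta)}=\ov L^{(1+\beta)}\subseteq C^{(\beta)},
\]
and this yields both inequalities.

Now let $\xi\ne\xi'$ be in $T$, and let $w_i\in L$ converge to $\chi\in D$. Both $w_i\xi$ and $w_i\xi'$ converge to $\chi$, and for each $i$ at least one of them differs from $\chi$. Hence $C^{(1)}=D$.
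\end{proof}

Appending $\#^\omega$ to finite words is a homeomorphism from $\ov K$ to $\ov{K\#^\omega}$. So products of thin languages are thin. Furthermore, $\rho(LK)\ge\max(\rho(L),\rho(K))$, because $LK$ contains sets $wK$ and $Lw'$, and $\Lim(Lw')=\Lim(L)$.

\begin{definition}
The \emph{value} of a thin set $A$ is $\val(A)=(\rho(A),\tau)$, where $\tau$ is the element of $\tp(A)$ if there is only one, and $\tau=\top$ otherwise. We put $(\alpha,\tau)\le(\alpha',\tau')$ if $\alpha<\alpha'$, or if $\alpha=\alpha'$ and $\tau'\in\{\tau,\top\}$. Joins are denoted by $\vee$.

For a thin language $L$ and $\xi\in\Gamma^\omega$, let $F_L(\xi)=\val(L\xi)$. Let $F_L(\top)=\val(L)$ if $|L|\ge2$, and $F_L(\top)=(0,\top)$ if $|L|=1$.
\end{definition}

We have $\val(A\cup B)=\val(A)\vee\val(B)$. By Lemma~\ref{l:drop}, $\val(LT)=F_L(\top)$ for all finite $T\subseteq\Gamma^\omega$ with $|T|\ge2$. Let $L$ act on values by $L\cdot(\alpha,\tau)=(\alpha+\beta,\tau')$, where $(\beta,\tau')=F_L(\tau)$. Then Lemma~\ref{l:prod} reads
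\begin{equation}\label{e:act}
\val(LA)=L\cdot\val(A)\qquad\text{for thin }A\subseteq\Gamma^\omega .
\end{equation}
Consequently, for all $\tau\in\Gamma^\omega\cup\{\top\}$,
\begin{equation}\label{e:comp}
F_{L\cup K}(\tau)=F_L(\tau)\vee F_K(\tau),\qquad F_{LK}(\tau)=L\cdot F_K(\tau).
\end{equation}
If $|L|\ge2$, we call $\xi\in\Gamma^\omega$ an \emph{exception} of $L$ if $F_L(\xi)\ne F_L(\top)$.

\begin{theorem}\label{t:two}
A thin language $L$ with $|L|\ge2$ has at most two exceptions. If $\rho(L)\ge\omega$, it has none.
\end{theorem}
\begin{proof}
Let $L$ be finite, and pick $w\neq w'$ in $L$ with $|w|\le|w'|$. An exception $\xi$ satisfies $w\xi=w'\xi$. This forces $w'=wd$ and $\xi=d^\omega$, so there is at most one.

Let $L$ be infinite, so that $\rho(L)\ge1$. Select the top point of $L$ if it is unique, and two top points otherwise. Let $\chi$ be a selected point. For $\xi\ne\xi'$, Lemma~\ref{l:drop} gives $\max(\rk_{L\xi}(\chi),\rk_{L\xi'}(\chi))=\rho(L)$. So $\rk_{L\xi}(\chi)=\rho(L)$ for all but at most one $\xi$. If $\rho(L)\ge\omega$, the two inequalities of the lemma give this for every $\xi$.

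By the same lemma, no point outside $\tp(L)$ has rank $\rho(L)$ or more in $\ov{L\xi}$, and no point has a larger rank. Hence $F_L(\xi)=\val(L)$ whenever the selected points keep their rank.
\end{proof}

\begin{example}
The bound is attained by $L=0^\ast\cup1^\ast$. Here $F_L(\top)=(1,\top)$, while $F_L(0^\omega)=(1,1^\omega)$ and $F_L(1^\omega)=(1,0^\omega)$.
\end{example}

The \emph{summary} of $L$ is the word $w$ if $L=\{w\}$. Otherwise it consists of $F_L(\top)$ and the exceptions together with their values. In both cases it allows us to evaluate $F_L$. All infinite words in the summaries computed below will have the form $st^\omega$.

\begin{lemma}\label{l:sum}
The summaries of $L\cup K$ and $LK$ can be computed from those of $L$ and $K$ by a constant number of operations. These are comparisons, concatenations and removals of prefixes on words, and comparisons and additions on ordinals.
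\end{lemma}
\begin{proof}
The result is a singleton only if $L$ and $K$ are singletons, and then it is computed directly. Otherwise we can evaluate its function $F$ by \eqref{e:comp}. So it suffices to list a constant number of candidates that include all exceptions.

Consider $LK$. If $|K|\ge2$, every exception of $LK$ is an exception of $K$. If $K=\{w\}$, the exceptions are the words $\xi$ for which $w\xi$ is an exception of $L$.

Consider $L\cup K$. If both languages have at least two words, every exception is an exception of $L$ or of $K$. If $|L|\ge2$ and $|K|=1$, every exception is an exception of $L$, because all values of $F_K$ are at most $(0,\top)\le F_L(\top)$. If $L\cup K=\{w,w'\}$, the only candidate is $d^\omega$, in case that $w'=wd$ or $w=w'd$.
\end{proof}

\section{Rank of a context-free language}\label{s:rank}

We now compute the summaries of the languages $L(X)$ component by component, from the bottom up.

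For every recursive $X$ fix a loop $(u_X,v_X)$ and put $\zeta_X=u_X^\omega$. A simple cycle in the grammar, with shortest words inserted for the siblings, gives a polynomial-size SLP for $u_X$. The following condition is \'Esik's criterion for scatteredness \cite{EsikDLT}; we re-derive its correctness along the way.
\begin{equation}\tag{C}
uu_X=u_Xu\qquad\text{for every recursive $X$ and every loop $(u,v)$ at $X$.}
\end{equation}

\begin{lemma}\label{l:C}
Condition (C) can be tested in polynomial time. If it fails, $L(G)$ is not scattered.
\end{lemma}
\begin{proof}
The language $\Lambda_X=\{u\mid X\Rightarrow^\ast uXv\text{ for some }v\}$ has a small grammar. Add to $G$ the rules $\hat Y\to\hat Z_1\mid Z_1\hat Z_2$ for each rule $Y\to Z_1Z_2$, add $\hat X\to\ew$, and use $\hat X$ as axiom.

Let $u'$ and $u''$ be copies of $u_X$ over two disjoint copies of $\Sigma$. Consider two morphisms that fix $\Sigma$: one restores $u'$ and erases $u''$, and the other erases $u'$ and restores $u''$. They agree on $u'\Lambda_Xu''$ iff (C) holds at $X$. This can be tested by \cite{Plandowski}.

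If $uu_X\ne u_Xu$ and $S\Rightarrow^\ast xXy$, then $\Lim(L(G))$ contains the uncountable set $x\{uu_X,u_Xu\}^\omega$.
\end{proof}

From now on we assume (C). Then $u\zeta_X=\zeta_X$ for every loop $(u,v)$ at $X$. More generally, for $X,Y$ in the same recursive component,
\begin{equation}\label{e:zeta}
X\Rightarrow^\ast uYv\quad\text{implies}\quad u\zeta_Y=\zeta_X .
\end{equation}
Indeed, if $Y\Rightarrow^\ast u'Xv'$, then $uu_Y^ku'$ is the left word of a loop at $X$ for every $k\ge1$, and hence a prefix of $\zeta_X$.

\begin{lemma}\label{l:branch}
Let $X$ belong to a branching component. Then $L(X)$ is a set of prefixes of $\zeta_X$, and $F_{L(X)}(\top)=(1,\zeta_X)$. Its only exception has value $(0,\zeta_X)$ and is obtained by removing any $w\in L(X)$ from the front of $\zeta_X$.
\end{lemma}
\begin{proof}
We have $X\Rightarrow^\ast uXsXv$ for some terminal words $u,s,v$. For $w\in L(X)$, \eqref{e:zeta} gives $u\zeta_X=\zeta_X=uws\zeta_X$. Therefore $L(X)\xi_0=\{\zeta_X\}$ for $\xi_0=s\zeta_X$. For $\xi\ne\xi_0$, the points of $L(X)\xi$ differ from $\zeta_X$, and $\zeta_X$ is their only accumulation point.
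\end{proof}

Now let $\CC$ be a linear component, and assume that the languages of all lower nonterminals are thin. We turn $\CC$ into a graph whose edges $e$ carry two languages $U_e$ and $V_e$.
\begin{itemize}
\item A rule $Y\to Z_1Z_2$ with $Y,Z_2\in\CC$ gives an edge from $Y$ to $Z_2$ with $U_e=L(Z_1)$ and $V_e=\{\ew\}$.
\item A rule $Y\to Z_1Z_2$ with $Y,Z_1\in\CC$ gives an edge from $Y$ to $Z_1$ with $U_e=\{\ew\}$ and $V_e=L(Z_2)$.
\end{itemize}
Let $W_Y$ be the language generated by the remaining rules for $Y$, and call $Y$ an \emph{exit} if $W_Y\neq\emptyset$. For a path $\pi=e_1\cdots e_h$ put $U_\pi=U_{e_1}\cdots U_{e_h}$ and $V_\pi=V_{e_h}\cdots V_{e_1}$.

Fix $X\in\CC$. Then $L(X)=\bigcup U_\pi W_YV_\pi$, where $\pi$ ranges over the paths from $X$ to exits $Y$.

For $\zeta\in\Gamma^\omega$, let $f_\zeta(\alpha,\tau)$ be $\alpha$ if $\tau=\zeta$, and $\alpha+1$ otherwise. This function maps joins to maxima, and
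\begin{equation}\label{e:f}
f_\zeta(\val(A))=\sup\{\rk_A(\chi)+1\mid\chi\in\ov A,\ \chi\ne\zeta\}.
\end{equation}

\begin{lemma}\label{l:top}
The language $L(X)$ is thin. For all $\xi\in\Gamma^\omega$ we have $F_{L(X)}(\xi)=(r(\xi),\zeta_X)$, where
\[
r(\xi)=\sup\{f_{\zeta_Y}(\val(W_YV_\pi\xi))\mid\pi\text{ is a path from $X$ to an exit }Y\}.
\]
\end{lemma}
\begin{proof}
Write $L=L(X)$ and $\zeta=\zeta_X$. By \eqref{e:zeta}, every $u\in U_\pi$ is a prefix of $\zeta$. Since there is no left recursion, $|u|\ge\lfloor|\pi|/N\rfloor$. So every point other than $\zeta$ has a neighbourhood that meets $uW_YV_\pi\xi$ for only finitely many pairs $(\pi,u)$. Hence $L\xi$ is thin, and so is $L$ (take $\xi=\#^\omega$).

Moreover, $u\chi=\zeta$ iff $\chi=\zeta_Y$. By \eqref{e:f} we thus obtain $f_\zeta(\val(L\xi))=r(\xi)$. It remains to prove $\tp(L\xi)=\{\zeta\}$.

Clearly $\zeta\in\ov{L\xi}$. Let $\chi\ne\zeta$ be a point of $\ov{L\xi}$ of rank $\beta$, and let $(u,v)$ be a loop at $X$. We claim that, for infinitely many $k$, the set $\ov{Lv^k\xi}$ contains a point $\chi_k\ne\zeta$ of rank at least $\beta$.

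If $v\xi=\xi$, take $\chi_k=\chi$. Otherwise the words $v^k\xi$ are pairwise distinct, and there are two cases.
\begin{itemize}
\item If $\chi\in\Lim(L)$, then by Lemma~\ref{l:drop} we have $\rk_{Lv^k\xi}(\chi)=\rk_L(\chi)\ge\beta$ for all but at most one $k$. Take $\chi_k=\chi$.
\item If $\chi\notin\Lim(L)$, then $\beta=0$. Fix $w\in L$ and take $\chi_k=wv^k\xi$. This differs from $\zeta$ for all but at most one $k$.
\end{itemize}
Since $u^kLv^k\subseteq L$, the points $u^k\chi_k$ have rank at least $\beta$ in $\ov{L\xi}$. They differ from $u^k\zeta=\zeta$ and converge to $\zeta$. Therefore $\rk_{L\xi}(\zeta)>\beta$.
\end{proof}

The supremum in this lemma ranges over infinitely many paths. We now reduce it to short ones. Let $V_Y^h$ be the union of the languages $V_\pi$ over all paths $\pi$ from $X$ to $Y$ with at most $h$ edges. Then $V_X^0=\{\ew\}$, the other $V_Y^0$ are empty, and
\begin{equation}\label{e:rec}
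V_Y^{h+1}=V_Y^0\cup\bigcup_{e\text{ from $Z$ to $Y$}}V_e\,V_Z^h .
\end{equation}

\begin{theorem}\label{t:unfold}
Let $\gamma=\max_{Y\in\CC}\rho(V_Y^{4N})$. Put $\lambda=0$ if $\gamma\le1$, and $\lambda=\gamma\cdot\omega$ otherwise. For exits $Y$ put $K_Y=W_YV_Y^{4N}$, and let $\mu(\tau)=\max_Yf_{\zeta_Y}(F_{K_Y}(\tau))$. Then
\[
F_{L(X)}(\tau)=(\max(\lambda,\mu(\tau)),\ \zeta_X)\qquad\text{for all }\tau\in\Gamma^\omega\cup\{\top\}.
\]
\end{theorem}
\begin{proof}
The case $\tau=\top$ follows by taking the join for two distinct infinite words. So we have to show $r(\xi)=\max(\lambda,\mu(\xi))$. Clearly $r(\xi)\ge\mu(\xi)$.

\emph{Case $\gamma\le1$.} Consider the vectors $(\val(V_Y^h\xi))_{Y\in\CC}$, using a least element $\bot$ for empty sets. They increase weakly with $h$. By \eqref{e:act} and \eqref{e:rec}, each vector is a fixed function of the previous one.

For $h\le4N$ all ranks are at most $1$, by Lemma~\ref{l:drop}. So each coordinate moves along a chain
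\[
\bot<(0,\chi)<(0,\top)<(1,\chi')<(1,\top),
\]
and the coordinate of $X$ starts above $\bot$. There are thus fewer than $4N$ strict increases, and two consecutive vectors up to $h=4N$ coincide. From then on the sequence is constant. By \eqref{e:act}, $r(\xi)=\mu(\xi)$.

\emph{Case $\gamma\ge2$.} Write $\gamma=1+\gamma'$. Then $\gamma'\ge1$ and $\gamma'\cdot\omega=\lambda$. Some path $\pi$ from $X$ has $\rho(V_\pi)=\gamma$. Extend it to a cycle $\sigma$ at $X$, so that $\rho(V_\sigma)\ge\gamma$. By Lemmas~\ref{l:prod} and~\ref{l:drop}, $\rho(V_\sigma A)\ge\rho(A)+\gamma'$ for every thin $A\subseteq\Gamma^\omega$. Hence $\sigma^k$, followed by any path to an exit, contributes at least $\gamma'\cdot k$ to the supremum. This shows $r(\xi)\ge\lambda$.

For the upper bound, note that every edge $e$ lies on a path from $X$ with at most $N$ edges, so $\rho(V_e)\le\gamma$. By the same two lemmas, every path $\pi$ satisfies $\delta:=\rho(V_\pi\xi)\le\gamma\cdot|\pi|<\lambda$. The ordinal $\lambda$ is an infinite power of $\omega$. Let $\pi$ end in the exit $Y$.
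\begin{itemize}
\item If $\rho(W_Y)<\lambda$, then $\pi$ contributes at most $\delta+\rho(W_Y)+1<\lambda$.
\item If $\rho(W_Y)\ge\lambda$, then $\delta+\rho(W_Y)=\rho(W_Y)$, and $W_Y$ has no exceptions by Theorem~\ref{t:two}. So $\val(W_YV_\pi\xi)=\val(W_Y)$, independently of $\pi$. Hence $\pi$ contributes no more than a short path to $Y$ does, i.e.\ at most $\mu(\xi)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{t:rank}
Given a CFG $G$, one can decide in polynomial time whether $L(G)$ is scattered. If it is, the Cantor normal form of its Hausdorff rank can be computed in polynomial time.
\end{theorem}
\begin{proof}
We test (C) by Lemma~\ref{l:C} and reject if it fails. Otherwise we show, from the bottom up, that every $L(X)$ is thin, and compute its summary. For non-recursive $X$ we apply Lemma~\ref{l:sum} to the rules for $X$. For branching components we use Lemma~\ref{l:branch}.

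For $X$ in a linear component, we compute the summaries of the non-empty languages $V_Y^h$ ($h\le4N$) and $K_Y$ by \eqref{e:rec} and Lemma~\ref{l:sum}. Theorem~\ref{t:unfold} then lets us evaluate $F_{L(X)}$. An exception $\xi$ of $L(X)$ satisfies $f_{\zeta_Y}(F_{K_Y}(\xi))\ne f_{\zeta_Y}(F_{K_Y}(\top))$ for some exit $Y$. So either $\xi$ is an exception of $K_Y$, or $K_Y=\{w\}$ and $w\xi=\zeta_Y$. We test these at most $2N$ candidates. By Theorem~\ref{t:two}, at most two of them remain.

In total we perform polynomially many operations. All finite words arise from letters, the words $u_X$ and shortest words of the $L(X)$ by polynomially many concatenations and extractions of factors. So they have SLPs of polynomial size. All ordinals arise from $0$ and $1$ by polynomially many additions and right multiplications by $\omega$. So their Cantor normal forms, with coefficients in binary, have polynomial size.

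By Lemma~\ref{l:cb}, $L(G)$ is scattered, and its rank is the first entry of $F_{L(S)}(\top)$.
\end{proof}

\begin{remark}
Since $L\{0,1\}^\ast$ is scattered iff $L=\emptyset$, the decision problem is $\mathsf{P}$-complete.
\end{remark}

\begin{example}
Take the grammars from the introduction, without passing to normal form. The component $\{S\}$ has one edge $e$ with $V_e=L(X)$. Further, $W_S=\{1\}$ and $\zeta_S=0^\omega$.

If $L(X)=1^+$, all languages $V_S^h$ with $h\ge1$ have the value $(1,1^\omega)$. Thus $\lambda=0$, and the rank is $f_{0^\omega}(1,1^\omega)=2$. If $L(X)=0^\ast1$, then $\rho(V_S^h)=h$. Thus $\lambda=\omega$, and the rank is $\omega$.
\end{example}

\section{Well-orderedness of a context-free language}\label{s:wo}

The goal of this section is the following theorem.

\begin{theorem}\label{t:wo}
Deciding whether a given CFG generates a well-ordered language is \PS-complete. The problem remains \PS-hard for grammars whose language has the form $u^\ast K$ with $K$ finite, and has order type either $\omega$ or $\omega+\omega^\ast$.
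\end{theorem}

\subsection{The upper bound}

By Theorem~\ref{t:rank} we may assume that $L(G)$ is scattered, so that (C) holds.

Call $\zeta\in\Sigma^\omega$ a \emph{descent point} of $L$ if it is the limit of words $w_i\in L$ with $\zeta<_sw_i$. Such words contain a descending chain, because the position at which they leave $\zeta$ tends to infinity. Conversely, an infinite descending chain converges to an infinite word $\zeta$. No member of the chain is a prefix of $\zeta$ or $<_s\zeta$, as later members would then be larger. So $L$ is well-ordered iff it has no descent point.

For recursive $X$ with $\ell=|u_X|$, consider the deterministic automaton with states $0,\dots,\ell-1$ and two sinks $\uparrow,\downarrow$. In state $i$ it compares the input letter with letter number $i+1$ of $u_X$. It moves to $i+1\bmod\ell$ if they are equal, to $\uparrow$ if the input letter is larger, and to $\downarrow$ if it is smaller. We write $s\cdot w$ for its transitions. Thus $0\cdot w={\uparrow}$ iff $\zeta_X<_sw$.

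\begin{lemma}\label{l:crit}
$L(G)$ is not well-ordered iff there are a recursive $X$, a state $s$ of its automaton, a word $z\in L(X)$, a loop $(u,v)$ at $X$ and a derivation $S\Rightarrow^\ast xXy$ such that
\[
0\cdot z=s,\qquad s\cdot v=s,\qquad s\cdot y={\uparrow}.
\]
\end{lemma}
\begin{proof}
If these objects exist, then $\zeta_X<_szv^ky$ for all $k$. Hence $x\zeta_X=xu^k\zeta_X<_sxu^kzv^ky$, and $x\zeta_X$ is a descent point.

Conversely, let the words $w_i$ witness a descent point $\zeta$, and fix leftmost derivations for them. By K\H onig's lemma there is an infinite leftmost derivation each of whose initial parts is shared by infinitely many $w_i$. As there is no left recursion, it emits an infinite word, which must be $\zeta$. Its tree has an infinite branch.

Choose infinitely many nodes on this branch that have the same label $X$ and whose start positions are congruent modulo $\ell=|u_X|$. The word emitted between the starts of two such nodes commutes with $u_X$, and its length is a multiple of $\ell$. So it is a power of $u_X$. In particular, the part of $\zeta$ from the start of any chosen node onwards is $\zeta_X$.

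Take $\ell+3$ chosen nodes and a word $w_i$ whose derivation shares an initial part containing them. The $j$-th node gives a factorization $w_i=x_jz_jy_j$ with $z_j\in L(X)$ and $\zeta=x_j\zeta_X$. Hence $0\cdot z_jy_j={\uparrow}$. Two of the states $0\cdot z_j$ are equal, say $s=0\cdot z_j=0\cdot z_k$. Here $z_j=uz_kv$ for a loop $(u,v)$ with $u\in u_X^+$. Since $0\cdot u=0$, we get $s\cdot v=s$. Also $s\cdot y_j={\uparrow}$.
\end{proof}

\begin{remark}
The criterion in Theorem~3.7 of the arXiv version of \cite{EsikDLT} corresponds to the case $s={\uparrow}$. The other cases are needed. The grammar $S\to X1$, $X\to0X\mid0$ generates a descending chain, although no word of $L(X)$ is $>_s0^\omega$.
\end{remark}

The \emph{index} of a derivation is the largest number of nonterminal occurrences in one of its sentential forms. The order in which nonterminals are rewritten is arbitrary here.

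\begin{lemma}\label{l:index}
For every nonterminal $Y$, each $w\in L(Y)$ has a derivation of index at most $2N$.
\end{lemma}
\begin{proof}
Let $k(Y)\le N$ be the largest number of components in a descending chain that starts at the component of $Y$. We prove the bound $N+k(Y)$ by induction on $|w|$.

Suppose $Y$ lies in a branching component. In a grammar in Chomsky normal form with $N$ nonterminals, every generated word is a permutation of a word that has a derivation of index at most $N+1$ \cite{EGKL}. By Lemma~\ref{l:branch}, the words of $L(Y)$ are determined by their length. So $w$ itself has such a derivation.

Otherwise, if $|w|>1$, the first rule $Y\to Z_1Z_2$ has a nonterminal $Z_i$ with $k(Z_i)<k(Y)$. Derive its part of $w$ first, and then the other part.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:wo}]
Guess $X$ and $s$. States have polynomially many bits, and transitions are computed from the SLP for $u_X$.

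The statement that $t\cdot w=t'$ for some $w\in L(Y)$ can be verified in nondeterministic polynomial space. We guess a derivation of index at most $2N$ and store only its current nonterminals, each with a guessed pair of states. This takes care of $z$.

For $y$, we guess a path from $S$ to $X$ step by step while keeping a state $t'$, initially $\uparrow$. Whenever the path enters a left child with right sibling $Y$, we guess $t$, verify that $t\cdot w=t'$ for some $w\in L(Y)$, and replace $t'$ by $t$. At the end we require $t'=s$. The word $v$ is treated in the same way, using a non-empty path from $X$ to $X$ and starting with $t'=s$.

Lemma~\ref{l:crit} and Savitch's theorem complete the proof.
\end{proof}

\subsection{The lower bound}

A \emph{subset-sum game} has $d$ rounds and a target $t$. In each round, the universal player picks one of two given numbers, and then the existential player picks one of two given numbers. The existential player wins if all picked numbers add up to $t$. With numbers in binary, deciding the winner is \PS-complete \cite{FJ}.

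We number the rounds backwards. In round $k$, let $a_{k,1},a_{k,2}$ be the universal options and $D_k$ the set of existential options. Choose $n=2^s-1\ge1$ at least as large as $t$ and as the sum of all options. Write $[n]=\{0,\dots,n\}$. Put $R_0=\{0\}$ and
\[
R_k=\{r\in[n]\mid\text{there are $y_1,y_2\in D_k$ with $r-a_{k,i}-y_i\in R_{k-1}$ for $i=1,2$}\}.
\]
The existential player wins iff $t\in R_d$.

\begin{definition}
Let $q$ be a word that starts with $0$, let $m\ge n$, and put $p=q^m1$. A word is \emph{$p$-low} if it is $<_sp^\omega$. A \emph{code} for $R\subseteq[n]$ over $(q,m)$, with \emph{offset} $C\ge0$ and \emph{scale} $B\ge1$, is a finite language $Z$ such that
\begin{enumerate}
\item $Z$ contains $z_r=p^{B(C+r)}q^{m-r}$ for every $r\in R$, and
\item every other word of $Z$ is $p$-low or has the prefix $p^{B(C+n+1)}$.
\end{enumerate}
\end{definition}

Since $q^{m+1}<_sp$, every word with a prefix $p^iq^{m+1}$ is $p$-low. The language $\{0^n\}$ is a code for $R_0$ over $(0,n)$, with offset $0$ and any scale.

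For the inductive step, suppose we have codes $Z_1,Z_2$ for $R_{k-1}$ over $(q,m)$, both with offset $C$, and with the scales
\[
B_2=n+2,\qquad B_1=B_2(C+2n+2).
\]
Put
\[
E=B_1+B_2+1,\qquad M=En+(B_1+B_2)C+2,\qquad C'=2n(B_1+B_2),\qquad P=p^M1 .
\]
Given any $B\ge1$, let $Z'$ consist of all words
\begin{equation}\label{e:word}
P^{B\kappa}\;p^{f}\;x_1\,q^{j_1}1\;x_2\,q^{j_2}1
\end{equation}
with $x_i\in Z_i$, $y_i\in D_k$ and $r,j_1,j_2\in[n]$. Here $\sigma_i=a_{k,i}+y_i\in[n]$, and
\begin{align*}
f&=E(n-r)+B_1\sigma_1+B_2\sigma_2,\\
\kappa&=Er+B_1(n-\sigma_1)+B_2(n-\sigma_2)+B_1(n-j_1)+B_2(n-j_2).
\end{align*}
The idea is as follows. The exponent $f$ leaves just enough room for $x_i$ to encode $r-\sigma_i$. The factor $q^{j_i}1$ checks the encoded number. The only way to cheat is to make $j_i$ too small, and this is paid for by a prefix $P^{B\kappa}$ that is too long.

\begin{lemma}\label{l:code}
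$Z'$ is a code for $R_k$ over $(p,M)$ with offset $C'$ and scale $B$.
\end{lemma}
\begin{proof}
Note that $p$ starts with $0$ and $M\ge n$. Put $h_i=r-\sigma_i\in[-n,n]$ and
\[
g=B_1(h_1-j_1)+B_2(h_2-j_2)+r .
\]
Then
\[
\kappa=C'+g,\qquad f=M-2-r-B_1(C+h_1)-B_2(C+h_2).
\]
Call the choices \emph{honest} if, for $i=1,2$, we have $j_i=h_i\in R_{k-1}$ and $x_i$ is the word $z_{h_i}$ of $Z_i$. In that case $x_iq^{j_i}1=p^{B_i(C+h_i)+1}$ and $g=r$. So the word \eqref{e:word} equals $P^{B(C'+r)}p^{M-r}$. Honest choices with a given $r$ exist iff $r\in R_k$. This proves property~1.

For property~2, take any word $w$ of the form \eqref{e:word}. If $g>n$, then $w$ has the prefix $P^{B(C'+n+1)}$. So assume that $g\le n$ and that $w$ is not $P$-low. We show that the choices are honest.

Let $w'$ be the part of $w$ after $P^{B\kappa}$. As $p^\omega<_sP^\omega$ and $p^{M+1}<_sP$, we know:
\begin{equation}\tag{$\ast$}
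\text{$w'$ is not $p$-low and does not start with $p^{M+1}$.}
\end{equation}

First, $h_1\le j_1$, since otherwise $g\ge B_1-2nB_2>n$. By ($\ast$), $x_1$ is not $p$-low. Also $x_1$ has no prefix $p^{B_1(C+l)}$ with $l>h_1$. Otherwise $w'$ would start with at least
\[
f+B_1(C+h_1+1)=M-2-r-B_2(C+h_2)+B_1\ge M-2-n+B_2(n+2)>M
\]
copies of $p$. As $n+1>h_1$, it follows that $x_1$ is the word $z_l$ of $Z_1$ for some $l\in R_{k-1}$ with $l\le h_1\le j_1$. If $l<j_1$, then $x_1q^{j_1}$ starts with a power of $p$ followed by $q^{m+1}$, contradicting ($\ast$). Hence $l=h_1=j_1$, and
\[
w'=p^{f+B_1(C+h_1)+1}\,x_2\,q^{j_2}1 .
\]

Now $g=B_2(h_2-j_2)+r\le n<B_2$, so $h_2\le j_2$. By ($\ast$), $x_2$ is not $p$-low. If $x_2$ had a prefix $p^{B_2(C+l)}$ with $l>h_2$, then $w'$ would start with at least
\[
f+B_1(C+h_1)+1+B_2(C+h_2+1)=M-1-r+B_2>M
\]
copies of $p$. So $x_2$ is the word $z_l$ of $Z_2$ for some $l\in R_{k-1}$ with $l\le h_2\le j_2$. As before, $l<j_2$ contradicts ($\ast$). Thus the choices are honest.
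\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:wo}]
We first build small grammars for the codes. Let $\langle u,Y,v\rangle=\bigcup_{j\in[n]}u^jYv^{n-j}$. With $Y_0=Y$, this language is generated by the nonterminal $Y_s$ under the rules
\[
Y_{i+1}\to u^{2^i}Y_i\mid Y_iv^{2^i}\qquad(0\le i<s).
\]
The language $Z'$ can be written as follows:
\begin{align*}
I&=\bigcup_{y_1,y_2\in D_k}P^{B(B_1(n-\sigma_1)+B_2(n-\sigma_2))}\;\langle P^{BE},\{\ew\},p^E\rangle\;p^{B_1\sigma_1+B_2\sigma_2},\\
J&=\langle P^{BB_1},\,IZ_1,\,q\rangle\,1,\\
Z'&=\langle P^{BB_2},\,JZ_2,\,q\rangle\,1 .
\end{align*}
For each $k<d$ we construct two codes for $R_k$, namely at the two scales required in the next round. Both use the same nonterminals for the two codes of $R_{k-1}$. For $R_d$ we construct one code, at scale $2$.

Since $C'=2n(n+2)(C+2n+3)$, all numbers have $O(ds)$ bits. Powers are generated by repeated squaring. Hence the whole grammar can be constructed in polynomial time.

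Let $Z$ be the code for $R_d$, say over $(q,m)$ with offset $C$, and let $p=q^m1$. Put
\[
l=2(C+t)+1,\qquad u=p^{l}10,\qquad K=Z\,q^t111\ \cup\ \{p^{l+1}\}.
\]
If $t\in R_d$, then $K$ contains $z_tq^t111=p^l11$, which is $>_su$. Every other word of $K$ is $<_su$. To see this, note that $p^{l+1}<_su$, and consider the possible words of $Z$.
\begin{itemize}
\item A $p$-low word is $<_sp^\omega<_su$.
\item For $r<t$, the word $z_rq^t$ starts with a power of $p$ followed by $q^{m+1}$, so it is $p$-low.
\item The words $z_r$ with $r>t$, and the words with prefix $p^{2(C+n+1)}$, start with $p^{l+1}$.
\end{itemize}
Let $K_0$ be the finite, non-empty set of words of $K$ that are $<_su$. All words of $u^iK_0$ precede all words of $u^{i+1}K_0$, so $u^\ast K_0$ has order type $\omega$. If $t\notin R_d$, this is all of $u^\ast K$. If $t\in R_d$, it is followed by the descending chain of the words $u^ip^l11$, and the order type is $\omega+\omega^\ast$.

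As \PS{} is closed under complement, the theorem follows.
\end{proof}

\begin{remark}
The same reduction shows that it is \PS-hard to decide whether the lexicographically greatest word of a finite context-free language exceeds a word given by an SLP.
\end{remark}

\section{Conclusion}

The rank of a scattered context-free language depends only on how its limit points are nested. This information fits into summaries with a constant number of compressed entries, and it can be computed in polynomial time. Whether the language is well-ordered depends in addition on the side from which each limit point is approached. That question is \PS-complete already for a single limit point.

The grammars in our reduction are not designed to be unambiguous. We leave open the complexity of well-orderedness for unambiguous grammars.

\section{Appendix}

\subsection{Proof of Lemma~\ref{l:cb}}

We first show by induction on $\alpha$ that a thin language $L$ with $\rho(L)=\alpha$ lies in $H_\alpha$. If $\alpha=0$, then $L$ is finite.

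Otherwise the top points are infinite words. Choose $k$ such that their prefixes of length $k$ are distinct. Then $L$ is a finite ordered sum of single words and of sets $L\cap x\Sigma^\ast$ with $|x|=k$. If $x$ is not a prefix of a top point, this set is empty or has smaller $\rho$.

Let $x$ be a prefix of the top point $\zeta$. Every word of $L\cap x\Sigma^\ast$ is either a prefix of $\zeta$ or lies in a set $L\cap yc\Sigma^\ast$, where $y$ is a prefix of $\zeta$, $|y|\ge k$, and $yc$ is not a prefix of $\zeta$. Each of these sets is empty or has smaller $\rho$. The prefixes and the sets with $yc<_s\zeta$ form an $\omega$-sum. They are followed by the sets with $\zeta<_syc$, which form an $\omega^\ast$-sum. Hence $L\in H_\alpha$.

Conversely, we show by induction that a non-empty language $L\in H_\alpha$ is thin with $\rho(L)\le\alpha$. This is clear for $\alpha=0$, and the property is preserved by finite unions. So let $L=\sum_{i\in\mathbb Z}L_i$, where each non-empty $L_i$ is thin with $\rho(L_i)<\alpha$.

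Every lexicographically monotone sequence of words converges. Consider sequences $w_j\in L_{i_j}$ with $i_j\to+\infty$. Any two of them have subsequences that interleave to an increasing sequence. So all such sequences, if there are any, converge to one point $\zeta_+$. In the same way we obtain $\zeta_-$ for $i_j\to-\infty$.

Every point other than $\zeta_\pm$ has a neighbourhood that meets only finitely many $L_i$. Therefore $\ov L\subseteq\{\zeta_+,\zeta_-\}\cup\bigcup_i\ov{L_i}$ is countable, and $\ov L^{(\alpha)}\subseteq\{\zeta_+,\zeta_-\}$. This gives $\rho(L)\le\alpha$. Hausdorff's theorem completes the proof.\qed

\end{document}
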